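\documentclass[11pt]{article}
\usepackage[paper=a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\gl{\mathfrak{gl}}
\newcommand\sS{\mathsf S}
\newcommand\sA{\mathsf A}
\newcommand\DT{\mathcal DT}

\title{Antisymmetric tableaux and $1$-singular Gelfand-Tsetlin modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zadunaisky proved that the generic Gelfand-Tsetlin modules over $\gl(n,\CC)$
extend to a flat family whose new fibers are the $1$-singular modules of
Futorny, Grantcharov and Ram\'\i rez. We give a short proof of this theorem.
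The combinations of tableaux that have regular coefficients and change sign
when the two singular entries are exchanged form a submodule, and the family
is read off from this eigenspace.
\end{abstract}

\section{Introduction}

Gelfand-Tsetlin modules are the representations of $\gl(n,\CC)$ on which a
certain large commutative subalgebra of the enveloping algebra acts locally
finitely. Their study was started by Drozd, Futorny and Ovsienko \cite{DFO},
and it now belongs to a general theory of modules over Galois orders and
related algebras, see \cite{Har,FGRZ,MV,Web}.

The first examples are the finite dimensional irreducible modules. Gelfand and
Tsetlin \cite{GT} gave them bases of triangular arrays, called tableaux, on
which the Lie algebra acts with rational coefficients. The denominators are
products of differences of entries in a common row. When no such difference is
an integer, the same formulas define the infinite dimensional \emph{generic}
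modules of \cite{DFO}. Futorny, Grantcharov and Ram\'\i rez \cite{FGR} allowed
one integral difference. They adjoined ``derivative tableaux'', wrote down an
action and verified the relations, obtaining the \emph{$1$-singular} modules.
Zadunaisky \cite{Zad} then placed all generic modules in a single module $V_A$
over a ring of rational functions, and found a stable lattice
$V_B\subset V_A$ that specializes to the $1$-singular modules. He proves
stability by expanding the action on the generators of $V_B$ and examining the
coefficients case by case.

Two other routes are close to ours. Vishnyakova \cite{V1,V2} bounds by
induction the poles of products of invariant difference operators, lets these
operators act on invariant holomorphic functions, and finds the modules among
the local distributions. Early, Mazorchuk and Vishnyakova \cite{EMV} dualize an
action on symmetric polynomials in a similar way. Ram\'\i rez and Zadunaisky
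\cite{RZ} treat all singularities at once. They generate a lattice by
symmetrized divided differences of tableaux, and prove stability by expanding
in these generators. We borrow two facts from these works: the action commutes
with permutations of the entries of a row \cite[section 3]{RZ}, and an
antisymmetric numerator cancels a simple pole
(\cite[Proposition 1]{V1}, \cite[Proposition 1]{EMV},
\cite[Theorem 5.3]{RZ}). Our contribution is to apply them to a submodule
defined without generators, so that they make up the whole proof of stability.

In more detail, let $t$ be the difference of the two singular entries, let
$\tau$ exchange them, and let $L$ consist of the combinations of tableaux whose
coefficients are regular along $t=0$. The action produces a pole at $t=0$ only
from a tableau fixed by $\tau$. In an antisymmetric element of $L$, the
coefficient of such a tableau is divisible by $t$. So the antisymmetric part
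$L^-$ of $L$ is a submodule, and $V_B$ is just the span of $t^{-1}L^-$
(Theorem \ref{T:main}). This requires no induction, no dual module and no
expansion of the action in the new basis. The formulas of \cite{FGR} follow
afterwards from the fact that antisymmetrization commutes with the action
(Theorem \ref{T:fibers}). The only result from representation theory that we
assume is the classical description of the finite dimensional modules.

\section{Gelfand-Tsetlin tableaux}

Let $n\geq2$ and $N=n(n+1)/2$. A \emph{tableau} is a point
$v=(v_{r,a})_{1\leq a\leq r\leq n}$ of $\CC^N$. Its $r$-th row is
$(v_{r,1},\dots,v_{r,r})$, and row $n$ is the top row. We write $\delta^{r,a}$
for the unit vectors and $\ZZ^N_0$ for the group of integral tableaux with zero
top row. The group $G=S_n\times\dots\times S_1$ permutes the entries within
each row, and so acts on the ring $\Lambda=\CC[\lambda_{r,a}]$ of polynomial
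functions on $\CC^N$.

\begin{Definition}
A tableau $v$ is \emph{standard} if $v_{r,a}-v_{r-1,a}\in\ZZ_{\geq0}$ and
$v_{r-1,a}-v_{r,a+1}\in\ZZ_{>0}$ for $1\leq a<r\leq n$. A \emph{singular pair}
consists of two entries of a row $r<n$ whose difference is an integer. A
tableau is \emph{generic} if it has no singular pair, and \emph{$1$-singular}
if it has exactly one.
\end{Definition}

The rows of a standard tableau are strictly decreasing. We call $v\in\ZZ^N$
\emph{$d$-deep} if $v+w$ is standard for all $w\in\{-d,\dots,d\}^N$.

\begin{Lemma}\label{L:dense}
For each $d\geq0$, the $d$-deep tableaux are Zariski dense in $\CC^N$.
\end{Lemma}
\begin{proof}
At the tableau $\rho_{r,a}=r-2a$, all the differences in the definition of
``standard'' equal $1$. Hence every point of the grid
$(R+2d+1)\rho+\{0,\dots,R\}^N$ is $d$-deep. No nonzero polynomial of degree at
most $R$ vanishes on this grid, and $R$ is arbitrary.
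\end{proof}

\section{Gelfand-Tsetlin modules}

Put $U=U(\gl(n,\CC))$. The centers of the algebras $U(\gl(r,\CC))$,
$1\leq r\leq n$, embedded through the upper left corner, generate the
\emph{Gelfand-Tsetlin subalgebra} $\Gamma\subset U$. By a
\emph{Gelfand-Tsetlin module} we mean a $U$-module that is a sum of generalized
eigenspaces of $\Gamma$. (Finite generation is often added to the definition;
it plays no role here.)

\subsection{Finite dimensional representations}

Consider the rational functions
\[
e^\pm_{r,a}=\mp\,
\frac{\prod_{b=1}^{r\pm1}(\lambda_{r,a}-\lambda_{r\pm1,b})}
     {\prod_{b\neq a}(\lambda_{r,a}-\lambda_{r,b})}\quad(r<n),
\qquad
h_r=\sum_{a=1}^r\lambda_{r,a}-\sum_{a=1}^{r-1}\lambda_{r-1,a}+r-1 .
\]
We use the following classical theorem in the normalization of
\cite[section 3]{FGR}.

\begin{Theorem}[\cite{GT,Zh}]\label{T:GT}
Fix a strictly decreasing top row of integers. The vector space with basis the
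symbols $T(v)$, for $v$ standard with this top row, is a $U$-module with
$E_{r,r}T(v)=h_r(v)T(v)$ and
\[
E_{r,r+1}T(v)=\sum_{a=1}^r e^+_{r,a}(v)\,T(v+\delta^{r,a}),\qquad
E_{r+1,r}T(v)=\sum_{a=1}^r e^-_{r,a}(v)\,T(v-\delta^{r,a}),
\]
where terms with a nonstandard tableau are omitted. There is an isomorphism
$\Gamma\to\Lambda^G$, $c\mapsto\gamma_c$, such that $cT(v)=\gamma_c(v)T(v)$ in
all these modules.
\end{Theorem}

\subsection{Generic modules}

Let $\mathcal F$ be the set of polynomials $\lambda_{r,a}-\lambda_{r,b}+m$ with
$r<n$, $a\neq b$ and $m\in\ZZ$, and let $A$ be the localization of $\Lambda$ at
$\mathcal F$. The set $X$ of generic tableaux is the complement of the
countably many hyperplanes defined by $\mathcal F$. An irreducible hypersurface
that misses $X$ must be one of these hyperplanes, so $A$ is the ring of
rational functions without poles on $X$.

Let $V_A$ be the free $A$-module on symbols $T(z)$, $z\in\ZZ^N_0$. Define
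$A$-linear operators on it by $E_{r,r}T(z)=h_r(\lambda+z)T(z)$ and
\begin{equation}\label{E:GT}
\begin{aligned}
E_{r,r+1}T(z)&=\sum_{a=1}^r e^+_{r,a}(\lambda+z)\,T(z+\delta^{r,a}),\\
E_{r+1,r}T(z)&=\sum_{a=1}^r e^-_{r,a}(\lambda+z)\,T(z-\delta^{r,a}).
\end{aligned}
\end{equation}
The next statement is the form given in \cite{Zad} to the generic construction
of \cite{DFO}. We include the usual density argument for completeness.

\begin{Proposition}\label{P:generic}
These operators make $V_A$ a $U$-module, and
$cT(z)=\gamma_c(\lambda+z)T(z)$ for all $c\in\Gamma$.
\end{Proposition}
\begin{proof}
Let $u$ be a noncommutative polynomial of degree at most $d$ in the generators
$E_{r,r}$, $E_{r,r+1}$, $E_{r+1,r}$, whose value in $U$ is some $c\in\Gamma$.
Expanding gives $uT(z)=\sum_w f_w(\lambda+z)T(z+w)$, with $f_w\in A$
independent of $z$. If $v$ is $d$-deep, the same expansion computes $uT(v)$ in
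a module of Theorem \ref{T:GT}: only standard tableaux occur along the way, so
no term is omitted and no denominator vanishes. Therefore $f_0(v)=\gamma_c(v)$
and $f_w(v)=0$ for $w\neq0$. By Lemma \ref{L:dense}, $f_0=\gamma_c$ and the
other $f_w$ are zero. The case $c=0$ shows that every relation of $U$ holds on
$V_A$, and the general case gives the action of $\Gamma$.
\end{proof}

We write $\CC_v$ for the one-dimensional module given by evaluation at $v$. For
$v\in X$, the fiber $V_A\otimes_A\CC_v$ is the \emph{generic module} attached
to $v$.

\section{The construction of $1$-singular modules}

Fix $1\leq i<j\leq k<n$ and put $t=\lambda_{k,i}-\lambda_{k,j}$. Let $H$ be the
set of $1$-singular tableaux $v$ with $v_{k,i}=v_{k,j}$, and let $B$ be the
localization of $\Lambda$ at $\mathcal F\setminus\{\pm t\}$. The only members
of $\mathcal F$ with a zero on $H$ are $\pm t$, so $B$ is the ring of rational
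functions without poles on $X\cup H$.\footnote{The points of $H$ are the
$1$-critical points of \cite{Zad}. As in \cite{FGR}, it is understood that they
have no further singular pair.}

Let $\tau\in G$ exchange the positions $(k,i)$ and $(k,j)$. It acts on $A$ and
$B$ by $(\tau f)(\lambda)=f(\tau\lambda)$, and on $V_A$ by
$\tau(fT(z))=(\tau f)\,T(\tau z)$. An element is \emph{antisymmetric} if $\tau$
changes its sign. The ring of $\tau$-invariants in $B$ is denoted by $B^+$.

\begin{Definition}
Let $L=\bigoplus_z B\,T(z)\subset V_A$, and let $L^-$ be the set of
antisymmetric elements of $L$. Following \cite{Zad}, let $V_B$ be the $B$-span
of the elements
\[
\sS(z)=\frac{T(z)+T(\tau z)}2,\qquad \sA(z)=\frac{T(z)-T(\tau z)}{2t}
\qquad(z\in\ZZ^N_0).
\]
\end{Definition}

If $\tau z=z$, then $\sS(z)=T(z)$ and $\sA(z)=0$. Otherwise $\sS(z),\sA(z)$ is
an $A$-basis of $A\,T(z)\oplus A\,T(\tau z)$. Since $\sS(\tau z)=\sS(z)$ and
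$\sA(\tau z)=-\sA(z)$, the set
\begin{equation}\label{E:basis}
\{\sS(z)\mid z_{k,i}\leq z_{k,j}\}\cup\{\sA(z)\mid z_{k,i}>z_{k,j}\}
\end{equation}
is both an $A$-basis of $V_A$ and a $B$-basis of $V_B$.

\begin{Lemma}\label{L:facts}
\leavevmode
\begin{enumerate}
\item The antisymmetric elements of $B$ are those of $tB^+$. Hence
$B=B^+\oplus tB^+$.
\item The involution $\tau$ of $V_A$ commutes with the action of $U$.
\item Let $E\in\gl(n,\CC)$. Then $tET(z)\in L$ for all $z$, and $ET(z)\in L$ if
$\tau z\neq z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Write $f\in B$ as a polynomial divided by a $\tau$-invariant product of
elements of $\mathcal F\setminus\{\pm t\}$. If $f$ is antisymmetric, then so is
the numerator, which is therefore $t$ times an invariant polynomial.

(2) We have $\tau h_r=h_r$ and $\tau e^\pm_{r,a}=e^\pm_{\tau(r,a)}$. So $\tau$
carries the formulas \eqref{E:GT} for $z$ to those for $\tau z$, with the
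summands reordered.

(3) A factor $\lambda_{r,a}-\lambda_{r,b}+z_{r,a}-z_{r,b}$ of a denominator in
\eqref{E:GT} is a unit of $B$ unless it equals $\pm t$. This happens at most
once in each denominator, and only if $r=k$ and $\tau z=z$. The claim follows
for the generators. Every other matrix unit is an iterated commutator of
generators in which at most one factor moves row $k$. The remaining factors
preserve $L$ and leave row $k$ unchanged, so the claim holds for it too.
\end{proof}

\begin{Theorem}\label{T:main}
The space $L^-$ is a $U$-submodule of $V_A$, and $V_B$ is the $B$-span of
$t^{-1}L^-$. In particular, $V_B$ is a $U$-submodule of $V_A$.
\end{Theorem}
\begin{proof}
Let $m=\sum_z f_zT(z)\in L^-$ and $E\in\gl(n,\CC)$. If $\tau z=z$, then
$\tau f_z=-f_z$, so $f_z\in tB$. Thus $Em\in L$ by Lemma \ref{L:facts}(3), and
$Em$ is antisymmetric by Lemma \ref{L:facts}(2). Hence $L^-$ is a submodule.

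The elements $tT(z)$ and $T(z)$ span $L$ over $B^+$. The $B^+$-linear
projection $\frac12(1-\tau)$ of $L$ onto $L^-$ sends them to $t\sS(z)$ and
$t\sA(z)$. So $t^{-1}L^-$ is the $B^+$-span of the $\sS(z)$ and $\sA(z)$, and
its $B$-span is $V_B$. This span is stable because $U$ acts $A$-linearly.
\end{proof}

Being free over $B$, the module $V_B$ is a flat family of $U$-modules over
$X\cup H$. By \eqref{E:basis} we have $V_B\otimes_BA=V_A$, so its fibers over
$X$ are the generic modules. It remains to identify the fibers over $H$.

We recall the module $M_v$ attached to $v\in H$ in \cite[section 4]{FGR}. It is
spanned by symbols $T(v+z)$ and $\DT(v+z)$, $z\in\ZZ^N_0$, subject to
\[
T(v+\tau z)=T(v+z),\qquad \DT(v+\tau z)=-\DT(v+z).
\]
Let $D=\frac12(\partial/\partial\lambda_{k,i}-\partial/\partial\lambda_{k,j})$,
and let $\mathcal D^v\colon L\to M_v$ be the linear map
\[
\mathcal D^v(fT(z))=(Df)(v)\,T(v+z)+f(v)\,\DT(v+z).
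\]
The action of $E\in\gl(n,\CC)$ is prescribed by
\begin{equation}\label{E:FGR}
E\,T(v+z)=\mathcal D^v\bigl(tET(z)\bigr),\qquad
E\,\DT(v+z)=\mathcal D^v\bigl(ET(z)\bigr)\quad(\tau z\neq z).
\end{equation}
We do not assume that these rules are consistent or that they define a
representation; both facts are part of the next theorem.

\begin{Theorem}\label{T:fibers}
Let $v\in H$. The rules \eqref{E:FGR} make $M_v$ a $U$-module, and
\[
\sS(z)\otimes1\mapsto T(v+z),\qquad \sA(z)\otimes1\mapsto\DT(v+z)
\]
defines an isomorphism of $U$-modules $V_B\otimes_B\CC_v\to M_v$.
\end{Theorem}
\begin{proof}
By \eqref{E:basis} the map is a linear isomorphism, and we use it to transport
the $U$-action to $M_v$. We must show that this action satisfies \eqref{E:FGR}.

The operator $\partial=\frac1{2t}(1-\tau)$ on $V_A$ is $B^+$-linear, commutes
with $U$, and sends $tT(z)$ and $T(z)$ to $\sS(z)$ and $\sA(z)$. Hence for all
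$u\in U$,
\begin{equation}\label{E:action}
u\,\sS(z)=\partial\bigl(t\,uT(z)\bigr),\qquad
u\,\sA(z)=\partial\bigl(uT(z)\bigr).
\end{equation}
Write $f\in B$ as $g+th$ with $g,h\in B^+$. Then $Dt=1$, and $Dg$ is
antisymmetric and so lies in $tB$. Thus $f\equiv g$ and $Df\equiv h$ modulo
$tB$, and
\begin{equation}\label{E:leibniz}
\partial(fT(z))=h\,\sS(z)+g\,\sA(z)\equiv(Df)\,\sS(z)+f\,\sA(z)\pmod{tV_B}.
\end{equation}
So $\partial$ followed by evaluation at $v$ equals $\mathcal D^v$ on $L$. In
view of Lemma \ref{L:facts}(3), evaluating \eqref{E:action} at $v$ with $u=E$
gives \eqref{E:FGR}.
\end{proof}

Equations \eqref{E:action} and \eqref{E:leibniz} also describe the action on
$V_B/tV_B$, the universal $1$-singular module of \cite{Zad}. In particular, for
$c\in\Gamma$, Proposition \ref{P:generic} gives, modulo $tV_B$,
\[
c\,\sS(z)\equiv\gamma_c(\lambda+z)\,\sS(z),\qquad
c\,\sA(z)\equiv\gamma_c(\lambda+z)\,\sA(z)+(D\gamma_c)(\lambda+z)\,\sS(z).
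\]
These are the formulas for the action of $\Gamma$ found in \cite{FGR,Zad}. They
show that $T(v+z)$ and $\DT(v+z)$ are generalized eigenvectors for the
character $c\mapsto\gamma_c(v+z)$, so $M_v$ is a Gelfand-Tsetlin module.

\begin{Remark}
The stability argument does not depend on there being only one singular pair.
Let $v$ be a tableau in which every singular pair consists of equal entries;
each coset of $\ZZ^N_0$ contains one. Let $W$ be its stabilizer in
$S_{n-1}\times\dots\times S_1$, and let $B_v$ be the localization of $\Lambda$
at the elements of $\mathcal F$ that do not vanish at $v$. Then the elements of
$\bigoplus_zB_vT(z)$ on which $W$ acts by the sign character form a
$U$-submodule of $V_A$.

Indeed, $W$ commutes with $U$ as in Lemma \ref{L:facts}(2). The noninvertible
factors of a denominator in \eqref{E:GT} are distinct primes
$\lambda_{r,a}-\lambda_{r,b}$ of $B_v$ whose transpositions lie in $W$ and fix
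$z$. Each of these transpositions changes the sign of the coefficient of
$T(z)$, so each of these primes divides that coefficient. This gives a
basis-free counterpart of the stability theorem \cite[Theorem 5.3]{RZ}.
\end{Remark}

\end{document}
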